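\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{erem}[ethm]{Remark}
\newenvironment{eproof}{\noindent\emph{\textbf{Proof}}\\ $\lhd$~}{~$\rhd$\medskip}

\begin{document}

\title{\sl Dimensional Poincar\'e and logarithmic Sobolev inequalities along the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain dimensional forms of the gradient bound and of the Hein-Naber inequalities for the heat kernel of a compact Ricci flow. The gradient bound and the Poincar\'e inequality hold with the Euclidean constants if and only if the scalar curvature is nonnegative. This gives the best constant, $n/2$, in Bamler's variance estimate. With no curvature assumption, we also get a dimension free Harnack inequality for the pointed Nash entropy. The logarithmic Sobolev inequality involves Perelman's energy and yields an explicit upper bound on the heat kernel. The proofs are heat flow interpolations with exact remainders.
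\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A theorem of H.-J. Hein and A. Naber~\cite{HN} states that the conjugate heat kernel measures $\nu_\tau=K_\tau\,dv_\tau$ of a Ricci flow satisfy the Poincar\'e and logarithmic Sobolev inequalities
\begin{equation}\label{eq-HN}
\Var_{\nu_\tau}(\varphi)\leq 2\tau\int|\nabla\varphi|^2d\nu_\tau,
\qquad
\Ent_{\nu_\tau}(\varphi)\leq \tau\int\frac{|\nabla\varphi|^2}{\varphi}\,d\nu_\tau ;
\end{equation}
here $\tau$ is the time counted backwards from the base point of the kernel, and $\varphi>0$ in the second bound. The constants are those of the Gaussian measure with variance $2\tau$, although nothing is assumed on the curvature. Indeed the variation of the metric cancels the Ricci term in the Bochner formula.

Much of the theory of the $CD(0,\infty)$ condition has been carried over to the Ricci flow in this way. This includes Wasserstein contraction~\cite{MT}, hypercontractivity~\cite{Bam} and, recently, Gaussian isoperimetry~\cite{Koi}; see also~\cite{CK} for reverse Poincar\'e inequalities. None of these statements involves the dimension $n$ of the manifold.

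On a fixed manifold with nonnegative Ricci curvature more is known. By the work of D.~Bakry and M.~Ledoux~\cite{BL} (see also~\cite{Wang}), the heat semigroup satisfies
\begin{align}
|\nabla \PP_\tau\varphi|^2&\leq \PP_\tau|\nabla\varphi|^2-\frac{2\tau}{n}\,(\PP_\tau\Delta\varphi)^2,\label{eq-BL1}\\
\PP_\tau(\varphi^2)-(\PP_\tau\varphi)^2&\leq 2\tau\,\PP_\tau|\nabla\varphi|^2-\frac{2\tau^2}{n}\,(\PP_\tau\Delta\varphi)^2,\label{eq-BL2}
\end{align}
as well as a logarithmic Sobolev inequality of the same kind. The proofs use that $\Delta$ commutes with the semigroup. Along a Ricci flow the commutator is a contraction of the Hessian with the full Ricci tensor, which has no sign and no a priori bound. For time dependent metrics E.~Kopfer and K.-T.~Sturm~\cite{KS} have a dimensional gradient bound, but its correction term is a time integral along the solution of the heat equation, and is not expressed in terms of $\Delta\varphi$. To our knowledge it has remained open whether~\eqref{eq-BL1} and~\eqref{eq-BL2} extend to the Ricci flow.

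The question bears on three basic estimates of R.~Bamler~\cite[Proposition 5.13, Theorems 5.9 and 7.1]{Bam}. Write $K_\tau=(4\pi\tau)^{-n/2}e^{-f}$ and let $\cN=\int f\,d\nu_\tau-n/2$ be the pointed Nash entropy, seen as a function of $\tau$ and of the base point. If the scalar curvature $R$ is bounded from below by $R_{\min}$, then
\begin{equation}\label{eq-Bam}
\Var_{\nu_\tau}(f)\leq n-2\tau R_{\min},
\qquad
|\nabla\cN|^2\leq \frac{n}{2\tau}-R_{\min},
\qquad
K_\tau\leq \frac{C}{(4\pi\tau)^{n/2}}\,e^{-\cN},
\end{equation}
where $C$ is an unspecified function of $n$ and $\tau R_{\min}$. In $\dR^n$ the variance is $n/2$, the gradient vanishes and $C=1$.

\bigskip

In this paper we answer the above question: along a compact Ricci flow, each of the inequalities~\eqref{eq-BL1} and~\eqref{eq-BL2} is equivalent to the nonnegativity of the \emph{scalar} curvature. On a general flow they hold with $n$ replaced by explicit effective dimensions. This is proved in section~\ref{sec-poincare}. As in a lemma of R.~Bamler and Q.~S.~Zhang~\cite{BZ}, the commutator is absorbed by the evolution of $R$. Here this is done without any loss.

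In section~\ref{sec-nash} we deduce that
$$
\Var_{\nu_\tau}(f)\leq \frac n2-\frac23\,\tau R_{\min}
\qquad\text{and}\qquad
\partial_\tau\cN+|\nabla\cN|^2\leq 0 .
$$
The constant $n/2$ in the first bound is optimal. The second one contains neither the dimension nor the curvature, and integrates into a Harnack inequality.

Section~\ref{sec-logsob} deals with the logarithmic Sobolev inequality. On every compact Ricci flow we bound the deficit in~\eqref{eq-HN} from below in terms of Perelman's energy. It follows that one may take $C=(4/e)^{n/2}e^{-\tau R_{\min}}$ in~\eqref{eq-Bam}. On this last point we fall short of the Euclidean value: we prove that $C=1$ for a fixed metric with nonnegative Ricci curvature, but we do not know whether this holds for Ricci flows with $R\geq0$.

\medskip

We begin by fixing the notation and collecting the evolution equations we need.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
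\section{Ricci flow and conjugate heat kernel}\label{sec-setting}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M$ be a compact connected manifold of dimension $n$, without boundary. We parametrize the flow by backward time, so that a \emph{Ricci flow} is a smooth family of metrics $(g_s)_{s\in[0,T]}$ with
$$
\partial_sg_s=2\,\Ric .
$$
Norms, covariant derivatives, curvatures and the volume $dv_s$ refer to the metric at the time under consideration, and $\partial_s\,dv_s=R\,dv_s$. All functions are smooth.

With this convention the heat operator and its conjugate are
$$
\Box=\partial_s+\Delta,\qquad \Box^*=\partial_s-\Delta+R,
$$
and for all functions $h$ and $k$
\begin{equation}\label{eq-dual}
\frac{d}{ds}\int hk\,dv_s=\int\big(k\,\Box h+h\,\Box^*k\big)\,dv_s .
\end{equation}
The \emph{conjugate heat kernel} based at $x\in M$ is the positive solution $K_s=K^x_s$ of $\Box^*K=0$ on $(0,T]$ which tends to $\delta_x$ as $s\to0$. It is smooth in all variables for $s>0$, and $\nu_s=K_s\,dv_s$ is a probability measure. By~\eqref{eq-dual}, any function $h$ on $M\times[0,\tau]$ satisfies
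\begin{equation}\label{eq-interp}
\int h_\tau\,d\nu_\tau-h_0(x)=\int_0^\tau\!\!\int\Box h\,d\nu_s\,ds .
\end{equation}

We let $\PP_\tau\varphi(x)=\int\varphi\,d\nu_\tau$. Thus $\PP_\tau\varphi=u_0$, where $u$ is the solution of
\begin{equation}\label{eq-heat}
\Box u=0\ \text{ on } M\times[0,\tau],\qquad u_\tau=\varphi .
\end{equation}
In expressions such as $\PP_\tau|\nabla\varphi|^2$ and $\PP_\tau\Delta\varphi$ the metric is $g_\tau$, while in $|\nabla\PP_\tau\varphi|$ it is $g_0$. As usual,
$$
\Var_{\nu_\tau}(\varphi)=\PP_\tau(\varphi^2)-(\PP_\tau\varphi)^2,\qquad
\Ent_{\nu_\tau}(\varphi)=\PP_\tau(\varphi\log\varphi)-\PP_\tau\varphi\log\PP_\tau\varphi ,
$$
all terms being evaluated at $x$.

\medskip

The following formulas are classical, see for instance~\cite{Top,HN}. If $\Box u=0$, the Bochner formula gives
\begin{equation}\label{eq-bochner}
\Box(u^2)=2|\nabla u|^2,\qquad \Box|\nabla u|^2=2|\nabla^2u|^2,
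\end{equation}
and, when $u>0$,
\begin{equation}\label{eq-bochnerlog}
\Box(u\log u)=\frac{|\nabla u|^2}{u},\qquad \Box\frac{|\nabla u|^2}{u}=2u\,|\nabla^2\log u|^2 .
\end{equation}
The variations of the Laplacian and of the scalar curvature read
\begin{equation}\label{eq-comm}
\Box\,\Delta u=-2\langle\Ric,\nabla^2u\rangle,\qquad \Box R=-2|\Ric|^2 .
\end{equation}
In particular the mean scalar curvature
$$
r(s)=\int R\,d\nu_s
$$
is nonincreasing in $s$, and $r(0)$ is the scalar curvature of $g_0$ at $x$.

\medskip

The potential $f=f_s$ is defined by $K_s=(4\pi s)^{-n/2}e^{-f}$, and solves $\partial_sf=\Delta f-|\nabla f|^2+R-\frac{n}{2s}$. The Fisher information and the \emph{pointed Nash entropy} are
$$
I(s)=\int|\nabla f|^2d\nu_s=\int\Delta f\,d\nu_s,\qquad \cN(x,s)=\int f\,d\nu_s-\frac n2 ,
$$
and~\eqref{eq-dual} shows that
\begin{equation}\label{eq-dN}
\partial_s\cN=I+r-\frac{n}{2s}.
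\end{equation}
Finally we shall use Perelman's identity
\begin{equation}\label{eq-perelman}
\Box^*(QK)=-2\,|\Ric+\nabla^2f|^2K,\qquad\text{where}\quad Q=2\Delta f-|\nabla f|^2+R .
\end{equation}
It is stated in~\cite[Proposition 9.1]{Per} as $\Box^*\big((sQ+f-n)K\big)=-2s\,|\Ric+\nabla^2f-\frac{g}{2s}|^2K$. The two forms are equivalent because $\Box^*(fK)=(|\nabla f|^2+R-\frac{n}{2s})K$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gradient bounds and Poincar\'e inequalities}\label{sec-poincare}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a fixed metric, the dimension enters when the Hessian of $u$ is compared with a multiple of the metric. In this section we compare it with multiples of $g-2s\,\Ric$ and of $g-s\,\Ric$. By~\eqref{eq-comm}, the squared norms of these tensors and their products with $\nabla^2u$ can then be integrated in closed form.

\subsection{A characterization of nonnegative scalar curvature}

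For $x\in M$ and $\tau\in(0,T]$ we introduce the two effective dimensions
\begin{equation}\label{eq-effdim}
m_\tau=n-2\tau\,r(\tau),\qquad n_\tau=n-\tau\,r(\tau)-\frac1{\tau^2}\int_0^\tau s^2r(s)\,ds .
\end{equation}

\begin{ethm}\label{thm-general}
On every compact Ricci flow the numbers $m_\tau$ and $n_\tau$ are positive. For all functions $\varphi$ one has, at the point $x$,
\begin{align}
|\nabla\PP_\tau\varphi|^2&\leq\PP_\tau|\nabla\varphi|^2-\frac{2\tau}{m_\tau}\,(\PP_\tau\Delta\varphi)^2,\label{eq-grad}\\
\Var_{\nu_\tau}(\varphi)&\leq2\tau\,\PP_\tau|\nabla\varphi|^2-\frac{2\tau^2}{n_\tau}\,(\PP_\tau\Delta\varphi)^2.\label{eq-poinc}
\end{align}
\end{ethm}

\begin{eproof}
Let $u$ solve~\eqref{eq-heat} and let $\lambda\in\dR$. From~\eqref{eq-comm} we get
$$
\Box(s\,\Delta u)=\langle g-2s\,\Ric,\nabla^2u\rangle,
\qquad
\Box(ns-2s^2R)=n-4sR+4s^2|\Ric|^2=|g-2s\,\Ric|^2 .
$$
The second identity and~\eqref{eq-interp} give $\tau m_\tau=\int_0^\tau\!\int|g-2s\,\Ric|^2d\nu_s\,ds$. This is positive, since the integrand is close to $n$ for small $s$. Together with~\eqref{eq-bochner}, the two identities yield
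$$
\Box\Big(|\nabla u|^2-4\lambda s\,\Delta u+2\lambda^2(ns-2s^2R)\Big)=2\,\big|\nabla^2u-\lambda(g-2s\,\Ric)\big|^2 .
$$
Hence, by~\eqref{eq-interp},
\begin{multline}\label{eq-id1}
\PP_\tau|\nabla\varphi|^2-|\nabla\PP_\tau\varphi|^2-4\lambda\tau\,\PP_\tau\Delta\varphi+2\lambda^2\tau\,m_\tau\\
=2\int_0^\tau\!\!\int\big|\nabla^2u-\lambda(g-2s\,\Ric)\big|^2d\nu_s\,ds .
\end{multline}
The right hand side is nonnegative, and $\lambda=\PP_\tau\Delta\varphi(x)/m_\tau$ gives~\eqref{eq-grad}.

\smallskip

For the second inequality we use one more power of $s$. By~\eqref{eq-comm} again,
\begin{align*}
\Box(s^2\Delta u)&=2s\,\langle g-s\,\Ric,\nabla^2u\rangle,\\
\Box(ns^2-s^3R)&=2ns-3s^2R+2s^3|\Ric|^2=2s\,|g-s\,\Ric|^2+s^2R .
\end{align*}
It follows that $\tau^2n_\tau=2\int_0^\tau s\int|g-s\,\Ric|^2d\nu_s\,ds>0$. Since $\Box(2s|\nabla u|^2-u^2)=4s|\nabla^2u|^2$ by~\eqref{eq-bochner}, we also have
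$$
\Box\Big(2s|\nabla u|^2-u^2-4\lambda s^2\Delta u+2\lambda^2(ns^2-s^3R)\Big)
=4s\,\big|\nabla^2u-\lambda(g-s\,\Ric)\big|^2+2\lambda^2s^2R .
$$
We apply~\eqref{eq-interp} and move the last term to the left hand side:
\begin{multline}\label{eq-id2}
2\tau\,\PP_\tau|\nabla\varphi|^2-\Var_{\nu_\tau}(\varphi)-4\lambda\tau^2\,\PP_\tau\Delta\varphi+2\lambda^2\tau^2n_\tau\\
=4\int_0^\tau s\int\big|\nabla^2u-\lambda(g-s\,\Ric)\big|^2d\nu_s\,ds .
\end{multline}
Now $\lambda=\PP_\tau\Delta\varphi(x)/n_\tau$ gives~\eqref{eq-poinc}.
\end{eproof}

We say that an inequality holds \emph{along the flow} if it holds for each of the shifted flows $(g_{s_0+s})_{s\in[0,T-s_0]}$, $0\leq s_0<T$, at all base points, for all $\tau\in(0,T-s_0]$ and all functions $\varphi$.

\begin{ethm}\label{thm-equiv}
For a compact Ricci flow of dimension $n$, the three properties below are equivalent:
\begin{enumerate}
\item[(i)] $R\geq0$ on $M\times[0,T]$;
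\item[(ii)] the gradient bound~\eqref{eq-BL1} holds along the flow;
\item[(iii)] the Poincar\'e inequality~\eqref{eq-BL2} holds along the flow.
\end{enumerate}
\end{ethm}

\begin{eproof}
Under $(i)$ we have $0<m_\tau\leq n$ and $0<n_\tau\leq n$, so $(ii)$ and $(iii)$ follow from Theorem~\ref{thm-general}.

\smallskip

For the converse statements it is enough, by shifting and by continuity, to show that $r(0)\geq0$ for a given base point $x$. Let $d$ be the $g_0$-distance to $x$. Fix a smooth function $\varphi$ which equals $d^2/2$ near $x$ and is positive away from $x$. In what follows $C$ denotes constants independent of $\tau$.

In normal coordinates one sees that $|\nabla^2\varphi-g|\leq C\varphi$ for the metric $g_0$. The solution of~\eqref{eq-heat} is bounded in $\mathcal C^4(M)$ uniformly in $0\leq s\leq\tau\leq T$, so the equation gives $\|u_s-\varphi\|_{\mathcal C^2}\leq C\tau$. As $g_s$ is smooth in $s$, we obtain
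$$
|\nabla^2u-g|+2s\,|\Ric|\leq C(\varphi+\tau)\qquad\text{on } M\times[0,\tau].
$$
Moreover $\Delta\varphi\leq C$ and $\Delta(\varphi^2)\leq C\varphi$, so that~\eqref{eq-interp} gives first $\int\varphi\,d\nu_s\leq Cs$ and then $\int\varphi^2d\nu_s\leq Cs^2$. Therefore, for $\lambda=1$, the right hand side of~\eqref{eq-id1} is $O(\tau^3)$ and that of~\eqref{eq-id2} is $O(\tau^4)$.

Assume $(ii)$. Since $2a^2/n\geq4a-2n$ for all real $a$, we have
$$
\PP_\tau|\nabla\varphi|^2-|\nabla\PP_\tau\varphi|^2-4\tau\,\PP_\tau\Delta\varphi+2n\tau\geq0 .
$$
By~\eqref{eq-id1} this quantity equals $2\tau(n-m_\tau)+O(\tau^3)=4\tau^2r(\tau)+O(\tau^3)$. Letting $\tau\to0$ gives $r(0)\geq0$.

In the same way, $(iii)$ and~\eqref{eq-id2} give $2\tau^2(n-n_\tau)+O(\tau^4)\geq0$. As $n-n_\tau=\frac43\tau\,r(0)+o(\tau)$, we get $r(0)\geq0$ again.
\end{eproof}

\begin{erem}
For a fixed metric,~\eqref{eq-BL1} and~\eqref{eq-BL2} force the Ricci curvature to be nonnegative. Along the Ricci flow only its trace matters. By the maximum principle, $(i)$ holds as soon as the initial metric $g_T$ has nonnegative scalar curvature. In $\dR^n$ both inequalities are equalities for $\varphi(y)=|y|^2$.
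\end{erem}

\subsection{Application to the Nash entropy}\label{sec-nash}

The correction terms in Theorem~\ref{thm-general} are best suited to $\varphi=f_\tau$, for which $\PP_\tau|\nabla\varphi|^2$ and $\PP_\tau\Delta\varphi$ are both equal to $I(\tau)$ at the base point.

\begin{ecor}\label{cor-var}
On every compact Ricci flow,
\begin{equation}\label{eq-var}
\Var_{\nu_\tau}(f)\leq 2\tau I(\tau)-\frac{2\tau^2}{n_\tau}I(\tau)^2\leq\frac{n_\tau}{2}\leq\frac n2-\frac{2\tau}{3}\int R\,d\nu_\tau .
\end{equation}
The supremum of $\Var_{\nu_\tau}(f)$ over the compact $n$-dimensional Ricci flows with $R\geq0$ is exactly $n/2$.
\end{ecor}

\begin{eproof}
The first inequality is~\eqref{eq-poinc} for $\varphi=f_\tau$, and the second one follows by maximizing over the value of $I(\tau)$. Since $r$ is nonincreasing we have $n_\tau\leq n-\frac43\tau\,r(\tau)$, which is the third one.

For the last assertion consider the flat torus $\dR^n/(L\mathbb Z)^n$, which is a stationary Ricci flow with $R=0$, and take $x=0$. On the cube $[-L/2,L/2]^n$ the difference $f_\tau(y)-|y|^2/(4\tau)$ is bounded uniformly in $L\geq1$, and it tends to $0$ pointwise as $L\to\infty$. By dominated convergence, $\Var_{\nu_\tau}(f)$ tends to the variance of $|Y|^2/2$ for a standard Gaussian vector $Y$, which is $n/2$.
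\end{eproof}

\begin{erem}
The variance of $-\log K_\tau$ under $\nu_\tau$ is also called the varentropy. For log-concave densities on $\dR^n$ its optimal bound is $n$, see~\cite{FMW}. The kernels of Ricci flows with $R\geq0$ obey the smaller Gaussian bound.
\end{erem}

We now let the base point vary. Below, $\nabla\cN$ is the gradient of $x\mapsto\cN(x,\tau)$ and $d$ is the distance, both for the metric $g_0$.

\begin{ethm}\label{thm-nash}
On every compact Ricci flow,
\begin{equation}\label{eq-HJ}
\partial_\tau\cN+|\nabla\cN|^2\leq0
\qquad\text{and}\qquad
|\nabla\cN|^2\leq\frac14\Big(\frac{n}{2\tau}-\int R\,d\nu_\tau\Big).
\end{equation}
Consequently, for all $x,y\in M$ and $0<\tau_1<\tau_2\leq T$,
\begin{equation}\label{eq-harnack}
\cN(y,\tau_2)\leq\cN(x,\tau_1)+\frac{d(x,y)^2}{4(\tau_2-\tau_1)} .
\end{equation}
\end{ethm}

\begin{eproof}
Up to a function of $\tau$, $\cN(x,\tau)$ equals $-\int K_\tau^x\log K_\tau^x\,dv_\tau$. We differentiate in $x$ and use that $\int K^x_\tau\,dv_\tau=1$ for all $x$. This gives $\nabla\cN(x,\tau)=\nabla\PP_\tau\varphi(x)$, where $\varphi=f_\tau$ is the potential based at $x$ and is kept fixed in the differentiation. Writing $I=I(\tau)$, inequality~\eqref{eq-grad} becomes
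\begin{equation}\label{eq-gradN}
|\nabla\cN|^2\leq I-\frac{2\tau}{m_\tau}I^2=\frac{2\tau I}{m_\tau}\Big(\frac{m_\tau}{2\tau}-I\Big).
\end{equation}
The left hand side is nonnegative, so we recover the known bound
\begin{equation}\label{eq-fisher}
I(\tau)\leq\frac{m_\tau}{2\tau}=\frac{n}{2\tau}-r(\tau).
\end{equation}
Hence the first factor on the right of~\eqref{eq-gradN} lies in $[0,1]$. The second factor is nonnegative and equals $-\partial_\tau\cN$ by~\eqref{eq-dN}. This proves the first inequality in~\eqref{eq-HJ}. The second one holds because the maximum of the right hand side of~\eqref{eq-gradN} over $I$ is $m_\tau/(8\tau)$.

Let finally $\gamma:[\tau_1,\tau_2]\to M$ be a minimizing $g_0$-geodesic from $x$ to $y$, with constant speed. Then
$$
\frac{d}{d\tau}\,\cN(\gamma(\tau),\tau)\leq|\nabla\cN|\,|\gamma'|-|\nabla\cN|^2\leq\frac{|\gamma'|^2}{4},
$$
and~\eqref{eq-harnack} follows by integration.
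\end{eproof}

\begin{erem}
Perelman's pointed entropy $\cW=\partial_\tau(\tau\cN)$ is nonincreasing in $\tau$, see~\cite{Per,HN}. If $2\tau\leq T$, this gives $\cW(x,\tau)\geq2\cN(x,2\tau)-\cN(x,\tau)$. So~\eqref{eq-HJ} implies
$$
\tau\,|\nabla\cN(x,\tau)|^2\leq\cN(x,\tau)-\cW(x,\tau)\leq2\big(\cN(x,\tau)-\cN(x,2\tau)\big).
$$
In contrast with~\eqref{eq-Bam}, this bound is small at every scale where the entropy is almost constant.
\end{erem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Logarithmic Sobolev inequalities and heat kernel bounds}\label{sec-logsob}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If the previous computation is repeated with $\log u$ in place of $u$, it produces the terms $\Ric(\nabla u,\nabla u)/u$ and $\langle\nabla R,\nabla u\rangle$, which we cannot control. We therefore replace the evolution of $R$ by Perelman's identity~\eqref{eq-perelman}.

\subsection{The general inequality}

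Perelman's energy of a probability measure $\mu=\rho\,dv_s$ with positive density is
$$
\cF(\mu)=\int\big(|\nabla\log\rho|^2+R\big)\,d\mu=\int\big(R-\Delta\log\rho\big)\,d\mu .
$$

\begin{ethm}\label{thm-logsob}
On a compact Ricci flow, let $\varphi>0$ satisfy $\int\varphi\,d\nu_\tau=1$. Then, for all $0<\sigma\leq\tau$,
\begin{equation}\label{eq-logsob}
\Ent_{\nu_\tau}(\varphi)\leq\tau\int\frac{|\nabla\varphi|^2}{\varphi}\,d\nu_\tau-(\tau-\sigma)\,\cF(\varphi\,\nu_\tau)+\frac n2\log\frac{\tau}{\sigma}.
\end{equation}
\end{ethm}

\begin{erem}
The value $\sigma=\tau$ gives the second inequality in~\eqref{eq-HN}. If $z=2\tau\cF(\varphi\,\nu_\tau)/n$ is larger than $1$, the best choice is $\sigma=\tau/z$, and it improves~\eqref{eq-HN} by $\frac n2(z-1-\log z)$.

In $\dR^n$ there is equality in~\eqref{eq-logsob} when $\varphi\,\nu_\tau$ is a Gaussian measure with covariance $2\sigma\,\mathrm{Id}$. The inequality cannot be extended to all $\sigma>\tau$: on a flat torus, take for $\varphi\,\nu_\tau$ the uniform measure and let $\sigma\to\infty$.
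\end{erem}

\begin{eproof}
By continuity we may assume that $\sigma<\tau$. Let $u>0$ solve~\eqref{eq-heat} and let $\ell=\log u$. By~\eqref{eq-interp}, $u_0(x)=1$ and each $\mu_s=u_s\nu_s$ is a probability measure. For $s\in(0,\tau]$ we set
$$
J(s)=\int|\nabla\ell|^2d\mu_s,\qquad H(s)=\int Q\,d\mu_s,\qquad F(s)=\cF(\mu_s).
$$
From~\eqref{eq-interp} and~\eqref{eq-bochnerlog},
\begin{equation}\label{eq-J}
\Ent_{\nu_\tau}(\varphi)=\int_0^\tau J\,ds,\qquad J'=2\int|\nabla^2\ell|^2d\mu_s .
\end{equation}
From~\eqref{eq-dual} with $h=u$ and $k=QK$, and from~\eqref{eq-perelman},
\begin{equation}\label{eq-H}
H'=-2\int|\Ric+\nabla^2f|^2d\mu_s .
\end{equation}
The logarithm of the density of $\mu_s$ is $\ell-f$ up to a constant. In particular $\int\Delta f\,d\mu_s=\int\langle\nabla f,\nabla f-\nabla\ell\rangle\,d\mu_s$, so that $H=\int(|\nabla f|^2-2\langle\nabla f,\nabla\ell\rangle+R)\,d\mu_s$. The two expressions of $\cF$ then read
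\begin{equation}\label{eq-F}
F=J+H=\int(R+\Delta f-\Delta\ell)\,d\mu_s .
\end{equation}

Let $L=\tau^2/(\tau-\sigma)$, so that $L>\tau$ and $L/(L-\tau)=\tau/\sigma$, and consider
$$
G(s)=s\,J(s)-\frac{s^2}{L}\,F(s).
$$
By~\eqref{eq-J},~\eqref{eq-H} and the first equality in~\eqref{eq-F},
$$
G'=J-\frac{2s}{L}\,F+\frac{2s(L-s)}{L}\int|\nabla^2\ell|^2d\mu_s+\frac{2s^2}{L}\int|\Ric+\nabla^2f|^2d\mu_s .
$$
We now insert the second equality in~\eqref{eq-F} and complete the two squares. The constants to be subtracted add up to $\frac{ns}{2L(L-s)}+\frac{n}{2L}=\frac{n}{2(L-s)}$, hence
\begin{multline*}
G'=J-\frac{n}{2(L-s)}+\frac{2s(L-s)}{L}\int\Big|\nabla^2\ell+\frac{g}{2(L-s)}\Big|^2d\mu_s\\
+\frac{2s^2}{L}\int\Big|\Ric+\nabla^2f-\frac{g}{2s}\Big|^2d\mu_s\ \geq\ J-\frac{n}{2(L-s)} .
\end{multline*}

It remains to examine $G$ near $0$. The functions $u$, $|\nabla\ell|$ and $R$ are bounded on $M\times[0,\tau]$. So $J$ is bounded, and $|F|\leq2J+2\,(\sup u)\,I+\sup|R|$, which is $O(1/s)$ by~\eqref{eq-fisher}. Thus $G(s)\to0$ as $s\to0$. Integrating over $(0,\tau]$ we obtain
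$$
\tau J(\tau)-(\tau-\sigma)F(\tau)\geq\Ent_{\nu_\tau}(\varphi)-\frac n2\log\frac{L}{L-\tau},
$$
which is~\eqref{eq-logsob}.
\end{eproof}

\begin{erem}
In terms of the density $\rho=\varphi K_\tau$, and by~\eqref{eq-F}, inequality~\eqref{eq-logsob} can be written as
$$
\sigma\,\cF(\rho\,dv_\tau)-\int\rho\log\rho\,dv_\tau-\frac n2\log(4\pi\sigma)-n\ \geq\ \int(\tau Q+f-n)\,\rho\,dv_\tau .
$$
The left hand side is Perelman's entropy of $\rho$ at scale $\sigma$. It is thus bounded from below, at all scales $\sigma\leq\tau$ and with no additive error, by the mean of his Harnack quantity. A related lower bound, in terms of the Nash entropy and with dimensional error terms, is due to P.-Y.~Chan, Z.~Ma and Y.~Zhang~\cite{CMZ}.
\end{erem}

\subsection{Application to heat kernel bounds}

To integrate Theorem~\ref{thm-logsob} we use a device from the proof of~\cite[Theorem 4.1]{BBG}: a norm is differentiated along a moving exponent, and the free parameter of the dimensional inequality is adjusted at each step so that the derivative terms cancel. We write $\|\cdot\|_q$ for the $L^q(\nu_\tau)$ mean, $0<q\leq\infty$, and $\|K_\tau\|_0=\exp\int\log K_\tau\,d\nu_\tau$.

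\begin{ethm}\label{thm-kernel}
On a compact Ricci flow, assume that the scalar curvature of $g_\tau$ is at least $R_{\min}\in\dR$. Then
\begin{equation}\label{eq-renyi}
\|K_\tau\|_{q_2}\leq e^{A(q_2)-A(q_1)}\,\|K_\tau\|_{q_1}
\end{equation}
for all $0\leq q_1\leq q_2\leq\infty$, where $A(0)=0$, $A(\infty)=n\log2-\tau R_{\min}$ and otherwise
$$
A(q)=n\log\frac{1+2q}{1+q}-\frac{n}{2q}\log\frac{(1+q)^2}{1+2q}-\frac{q}{1+q}\,\tau R_{\min}.
$$
In particular
\begin{equation}\label{eq-sup}
\sup_MK_\tau\leq\Big(\frac4e\Big)^{n/2}\,\frac{e^{-\cN(x,\tau)-\tau R_{\min}}}{(4\pi\tau)^{n/2}} .
\end{equation}
\end{ethm}

\begin{eproof}
For $q>0$ let $\psi(q)=\log\|K_\tau\|_q$ and $\varphi_q=K_\tau^q/\|K_\tau\|_q^q$, so that
$$
q^2\psi'(q)=\Ent_{\nu_\tau}(\varphi_q).
$$
Set $I_q=\int|\nabla f|^2\varphi_q\,d\nu_\tau$. The density of $\varphi_q\nu_\tau$ is proportional to $e^{-(1+q)f}$, hence
$$
\int\frac{|\nabla\varphi_q|^2}{\varphi_q}\,d\nu_\tau=q^2I_q,\qquad \cF(\varphi_q\nu_\tau)\geq(1+q)^2I_q+R_{\min}.
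$$
We apply~\eqref{eq-logsob} with $\tau-\sigma=\tau q^2/(1+q)^2$. The terms in $I_q$ cancel, and we are left with
$$
\psi'(q)\leq\frac{n}{2q^2}\log\frac{(1+q)^2}{1+2q}-\frac{\tau R_{\min}}{(1+q)^2}=A'(q).
$$
Both $\psi$ and $A$ are continuous on $[0,\infty]$, so~\eqref{eq-renyi} follows. Since $\|K_\tau\|_0=(4\pi e\tau)^{-n/2}e^{-\cN(x,\tau)}$, the case $q_1=0$, $q_2=\infty$ is~\eqref{eq-sup}.
\end{eproof}

\subsection{The case of a fixed metric}

Let now $(M,g)$ be a compact connected manifold with $\Ric\geq0$, let $\PP_\tau=e^{\tau\Delta}$, and let $K_\tau$ be the usual heat kernel based at $x$. We define $\nu_\tau$, $f$ and $\cN$ as before. The logarithmic Sobolev inequality of~\cite[Theorem 1]{BL}, in the linear form used in~\cite{BBG}, states that
\begin{equation}\label{eq-BL3}
\Ent_{\nu_\tau}(\varphi)\leq\tau\,\PP_\tau\Delta\varphi-\lambda\tau\,\PP_\tau(\varphi\,\Delta\log\varphi)+\frac n2(\lambda-1-\log\lambda)\,\PP_\tau\varphi
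\end{equation}
for all $\lambda>0$ and $\varphi>0$. With this input the same argument reaches the Euclidean constants.

\begin{ethm}\label{thm-static}
If $\Ric\geq0$, then $q\mapsto(1+q)^{n/(2q)}\,\|K_\tau\|_q$ is nonincreasing on $(0,\infty)$. In particular
\begin{equation}\label{eq-supstatic}
\sup_MK_\tau\leq\frac{e^{-\cN(x,\tau)}}{(4\pi\tau)^{n/2}} .
\end{equation}
\end{ethm}

\begin{eproof}
We keep the notation of the previous proof. Integration by parts gives, at the point $x$,
$$
\PP_\tau\Delta\varphi_q=-q\,I_q,\qquad \PP_\tau(\varphi_q\,\Delta\log\varphi_q)=-q(1+q)\,I_q .
$$
For $\lambda=1/(1+q)$ these two terms cancel in~\eqref{eq-BL3}, so that
$$
\psi'(q)\leq\frac{n}{2q^2}\Big(\log(1+q)-\frac{q}{1+q}\Big)=-\frac n2\,\frac{d}{dq}\,\frac{\log(1+q)}{q}.
$$
This is the monotonicity. Comparing the limits at $0$ and at $\infty$ gives $\sup_MK_\tau\leq e^{n/2}\|K_\tau\|_0$, which is~\eqref{eq-supstatic}.
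\end{eproof}

\begin{erem}
In $\dR^n$ the function of Theorem~\ref{thm-static} is constant. The flat tori of Corollary~\ref{cor-var} show that~\eqref{eq-supstatic} is optimal. They also show that, for Ricci flows with $R\geq0$, the best constant $C$ in~\eqref{eq-Bam} is at least $1$, while it is at most $(4/e)^{n/2}$ by~\eqref{eq-sup}. Since $\psi'(0)=\frac12\Var_{\nu_\tau}(f)$, Corollary~\ref{cor-var} says that these flows satisfy the differential inequality of the last proof at $q=0$. We have not been able to prove it for $q>0$.
\end{erem}

\end{document}
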